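\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\tcf}{\mathrm{tcf}}
\newcommand{\Split}{\mathrm{Split}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Lem}[Th]{\bf LEMMA}
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition}\newtheorem{Def}[Th]{\bf DEFINITION}

\title{MENAS'S CONJECTURE AT SUCCESSOR CARDINALS : ONE STEP FROM PARADISE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\kappa = \nu^+ \leq \lambda$ be uncountable cardinals, and $J$ be a $\kappa$-complete, fine ideal on $P_\kappa(\lambda)$, for instance any restriction of the nonstationary ideal or of the $\mu$-club ideal. We show that (a) if $2^{<\kappa} < \lambda^{<\kappa}$, then there are $\theta$ disjoint $J$-positive sets for every $\theta < \lambda^{<\kappa}$, and for $\theta = \lambda^{<\kappa}$ if this cardinal is singular, and (b) if $\cf(\lambda) \in \kappa \setminus \{\cf(\nu)\}$, then there are $\lambda^+$ of them. No anti-large cardinal assumption is made. We also show that Martin's Maximum implies Menas's conjecture for $\kappa = \omega_1$ and all $\lambda \geq \omega_2$. The full conjecture for successor cardinals with $2^{<\kappa} < \lambda^{<\kappa}$ is not settled.
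\end{abstract}

\section{Introduction}

\subsection{Couper les cheveux en quatre}

In \cite{Heaven} Matet proves non-saturation results for the ideal dual to the $\mu$-club filter on $P_\kappa(\lambda)$. He works in what he calls heaven, roughly a universe without inner models with large cardinals, and he asks how much survives on earth, that is in ZFC (see also \cite{Earth}). Behind these results lies an older and more demanding question. Menas \cite{Men} conjectured that \emph{every} stationary subset of $P_\kappa(\lambda)$ can be split into $\lambda^{<\kappa}$ pairwise \emph{disjoint} stationary sets.

The conjecture is known to fail in two ways. Baumgartner and Taylor \cite{BT} found a stationary subset of $P_{\omega_1}(\omega_2)$ of size $\omega_2$. This is a counterexample when the continuum is larger than $\omega_2$, and in that case $2^{<\kappa} = \lambda^{<\kappa}$. Gitik \cite{Git} forced a counterexample in which $\kappa$ is inaccessible. Neither example says anything about successor cardinals $\kappa$ with $2^{<\kappa} < \lambda^{<\kappa}$.

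\subsection{Earlier work}

For successor $\kappa$, an Ulam matrix gives $\lambda$ pieces (see Matsubara \cite{Mats}), so the difficulty is to go beyond $\lambda$. Matsubara and Shelah \cite{MS} dealt with singular strong limit $\lambda$. Shioya \cite{Shi} split the whole of $P_\kappa(\lambda)$ into $\lambda^{\aleph_0}$ stationary sets. For $\cf(\lambda) < \kappa$, Usuba \cite{Usu} studied the strength of a failure to split into $\lambda^+$ pieces, and found a stationary set all of whose stationary subsets do split. Matet \cite{Rev} gives the history, and formulates and proves weakenings of the conjecture.

A standard way to go beyond $\lambda$ for an arbitrary stationary set is to use a pseudo-Kurepa family, that is a subset of $P_\kappa(\lambda)$ with fewer than $\kappa$ members below any $x \in P_\kappa(\lambda)$. Such families are obtained in \cite{Heaven} from good scales. This method has two limitations. It is not known whether the lengths of scales always reach up to $\lambda^{<\kappa}$ when $2^{<\kappa} < \lambda^{<\kappa}$. Moreover, the families may fail to exist, as happens under Chang's conjecture for $\aleph_\omega$ \cite{LMS}. We will instead use the hypothetical counterexample itself to supply the missing combinatorics.

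\subsection{Sur la terre ferme}

Throughout the paper $\nu$ is an infinite cardinal, $\kappa = \nu^+$, and $\lambda \geq \kappa$ is a cardinal. As usual, $u(\kappa,\lambda)$ denotes the least size of a cofinal subset of $(P_\kappa(\lambda), \subseteq)$.

\begin{Def} $\Split(\kappa,\lambda,\theta)$ asserts that for every $\kappa$-complete, fine ideal $J$ on $P_\kappa(\lambda)$, there are $\theta$ pairwise disjoint sets in $J^+$.
\end{Def}

Restrictions of such ideals are again $\kappa$-complete and fine. Hence $\Split(\kappa,\lambda,\theta)$ implies that every stationary set splits into $\theta$ stationary sets, and likewise for the $\mu$-club ideals and game ideals of \cite{Heaven}. In particular, $\Split(\kappa,\lambda,\lambda^{<\kappa})$ implies Menas's conjecture for $P_\kappa(\lambda)$.

Our first result says that for successor $\kappa$ with $2^{<\kappa} < \lambda^{<\kappa}$, the conjecture can be wrong by at most one cardinal.

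\begin{Th}\label{A} Suppose that $2^{<\kappa} < \lambda^{<\kappa}$. Then $\Split(\kappa,\lambda,\theta)$ holds for every cardinal $\theta < \lambda^{<\kappa}$. If $\lambda^{<\kappa}$ is singular, then $\Split(\kappa,\lambda,\lambda^{<\kappa})$ holds.
\end{Th}

The last cardinal can be reached in the following situations, which avoid the critical cofinality $\cf(\nu)$. Nothing is assumed about cardinal arithmetic.

\begin{Th}\label{B}
\begin{enumerate}[\rm (i)]
\item If $\cf(\lambda) \in \kappa \setminus \{\cf(\nu)\}$, then $\Split(\kappa,\lambda,\lambda^+)$ holds.
\item If $\lambda < \kappa^{+\cf(\nu)}$, then $\Split(\kappa,\lambda,u(\kappa,\lambda))$ holds, and Menas's conjecture for $P_\kappa(\lambda)$ is true if and only if $2^{<\kappa} \leq u(\kappa,\lambda)$.
\end{enumerate}
\end{Th}

For example, (ii) completely solves the splitting problem for $P_{\omega_2}(\lambda)$ when $\lambda < \aleph_{\omega_1}$.

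\subsection{La derni\`ere marche}

If GCH holds at $\nu$, we can say exactly what a failure at the last cardinal looks like.

\begin{Th}\label{C} Suppose that $2^\nu = \kappa$, and let $J$ be a $\kappa$-complete, fine ideal on $X = P_\kappa(\lambda)$. Then the following are equivalent :
\begin{enumerate}[\rm (i)]
\item There are no $\lambda^{<\kappa}$ pairwise disjoint sets in $J^+$.
\item $\lambda^{<\kappa}$ is regular, and $\tcf({}^X\kappa/J) = \lambda^{<\kappa}$.
\end{enumerate}
\end{Th}

A scale in ${}^X\kappa/J$ carries Shelah's club guessing from a cardinal where it is a theorem of ZFC down to $\kappa$, where it is not. This gives our last result.

\begin{Th}\label{D} Assume Martin's Maximum. Then $\Split(\kappa,\lambda,\lambda^{<\kappa})$, and hence Menas's conjecture for $P_\kappa(\lambda)$, holds for $\kappa \in \{\omega_1,\omega_2\}$ and every $\lambda \geq \omega_2$.
\end{Th}

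The point of Theorem \ref{D} is the case $\kappa = \omega_1$. The case $\kappa = \omega_2$ is essentially contained in work of Sharon and Viale \cite{SV}.

Several ingredients are borrowed. Proposition \ref{least} adapts Kanamori's construction of least functions for ultrafilters \cite{Kan}. Proposition \ref{noncrit} is modeled on Shelah's lemma on changes of cofinality that preserve a successor cardinal \cite{ShePF}, which Burke and Matsubara \cite{BM} applied to saturated ideals. We assume only weak saturation, and no normality. Lemma \ref{SVlem} is a version of the argument of \cite{SV}.

\subsection{Organization}

Section 2 collects what we need about ideals. Section 3 treats the cardinals below $\lambda^{<\kappa}$ and proves Theorem \ref{A}. Theorem \ref{B} is proved in Section 4, and Theorems \ref{C} and \ref{D} in Section 5. Section 6 describes what remains open.

\section{Ideals}

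\begin{Def} We put $X = P_\kappa(\lambda) = \{x \subseteq \lambda : |x| \leq \nu\}$. Ideals are proper. For an ideal $J$ on $X$, $J^+$ is the set of subsets of $X$ that are not in $J$, and its members are called \emph{positive}. A property holds for \emph{almost all} $x$ if the set of $x$ at which it fails is in $J$. The ideal $J$ is \emph{fine} if for each $y \in X$, almost all $x$ include $y$. It is \emph{weakly $\theta$-saturated} if there are no $\theta$ pairwise disjoint positive sets.

For regular $\tau < \theta$, $E^\theta_\tau$ is the set of ordinals below $\theta$ of cofinality $\tau$. For a set $u$ of ordinals, $u'$ is the set of all $\alpha > 0$ with $\sup(u \cap \alpha) = \alpha$. Note that $|u'| \leq |u|$.
\end{Def}

From now on $J$ denotes a $\kappa$-complete, fine ideal on $X$.

\begin{fact}\label{Ulam} {\rm (Ulam)} Let $\theta \geq \kappa$ be regular. Suppose that $\langle A_\alpha : \alpha < \theta\rangle$ is a sequence of positive sets such that each $x$ lies in $A_\alpha$ for at most $\nu$ many $\alpha$. Then $J$ is not weakly $\theta$-saturated.
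\end{fact}

{\bf Proof.} For each $x$, pick a one-to-one $e_x : \{\alpha : x \in A_\alpha\} \to \nu$. By $\kappa$-completeness, for each $\alpha$ there is $i < \nu$ such that $\{x \in A_\alpha : e_x(\alpha) = i\}$ is positive. The same $i$ works for $\theta$ many $\alpha$, and the corresponding sets are disjoint.
\hfill$\square$

\begin{Obs}\label{glue}
\begin{enumerate}[\rm (i)]
\item If $\theta$ is singular and $\Split(\kappa,\lambda,\rho)$ holds for all regular $\rho < \theta$, then $\Split(\kappa,\lambda,\theta)$ holds.
\item $\Split(\kappa,\lambda,\lambda)$ holds.
\end{enumerate}
\end{Obs}

{\bf Proof.} (i) : Let $\langle \rho_i : i < \cf(\theta)\rangle$ be regular cardinals cofinal in $\theta$. Take disjoint positive sets $S_i$ for $i < \cf(\theta)$, and apply $\Split(\kappa,\lambda,\rho_i)$ to the restriction of $J$ to $S_i$.

(ii) : Fact \ref{Ulam}, applied to the sets $\{x : \alpha \in x\}$, gives $\Split(\kappa,\lambda,\rho)$ for every regular $\rho$ with $\kappa \leq \rho \leq \lambda$. If $\lambda$ is singular, use (i).
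\hfill$\square$

\begin{Obs}\label{stab} Suppose that $J$ is weakly $\theta$-saturated, $\chi \geq \theta$ is regular, and $\langle B_\eta : \eta < \chi\rangle$ is a $\subseteq$-increasing sequence of subsets of $X$. Then there is $\eta < \chi$ such that $B_\zeta \setminus B_\eta \in J$ for all $\zeta < \chi$.
\end{Obs}

{\bf Proof.} Otherwise there is an increasing sequence $\langle \eta_i : i < \theta\rangle$ such that all the disjoint sets $B_{\eta_{i+1}} \setminus B_{\eta_i}$ are positive.
\hfill$\square$

\section{All cardinals but the last}

\subsection{Least functions}

\begin{Def} Let $\chi$ be a regular uncountable cardinal. A function $g : X \to \chi$ is \emph{bounded} if for some $\alpha < \chi$, $g(x) \leq \alpha$ for almost all $x$. It is \emph{divergent} if for every $\alpha < \chi$, $g(x) > \alpha$ for almost all $x$. A \emph{least function} is a divergent $\psi : X \to \chi$ such that every $g$ with $g(x) < \psi(x)$ for almost all $x$ is bounded.
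\end{Def}

Since $J$ need not be precipitous, the existence of a least function requires an argument.

\begin{Pro}\label{least} Let $\kappa \leq \theta < \chi$ be regular. Suppose that $J$ is weakly $\theta$-saturated, and that there is a divergent function from $X$ to $\chi$. Then there is a least function from $X$ to $\chi$.
\end{Pro}

{\bf Proof.} Suppose not. We construct divergent functions $h_\xi$ and nondecreasing ordinals $t_\xi < \chi$ for $\xi < \theta$ so that
\begin{enumerate}[\rm (a)]
\item if $\eta \leq \xi$ and $h_\eta(x) > t_\xi$, then $h_\xi(x) \leq h_\eta(x)$ ;
\item $Y_\xi = \{x : h_{\xi+1}(x) < h_\xi(x)\}$ is positive.
\end{enumerate}
Let $h_0$ be divergent, and $t_0 = 0$.

Suppose that $h_\xi$ is given. It is not a least function, so some $g$ that is not bounded is below it almost everywhere. By Observation \ref{stab}, there is $s < \chi$ such that $\{x : s < g(x) \leq \alpha\} \in J$ for all $\alpha < \chi$. The set $\{x : s < g(x) < h_\xi(x)\}$ is positive. Let $h_{\xi+1}$ agree with $g$ on this set, and with $h_\xi$ elsewhere, and put $t_{\xi+1} = t_\xi$. Then $h_{\xi+1}$ is divergent, and (a) and (b) hold.

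Now suppose that $\xi$ is a limit ordinal. Put $t = \sup_{\eta<\xi} t_\eta$ and
\[ w(x) = \{h_\eta(x) : \eta < \xi \text{ and } h_\eta(x) > t\}. \]
By (a), $w(x)$ is the range of a nonincreasing sequence of ordinals, so it is finite.

\medskip

{\bf Claim.} There is $t_\xi$ with $t \leq t_\xi < \chi$ such that $\{x : w(x) \cap (t_\xi,\alpha] \neq \emptyset\} \in J$ for all $\alpha < \chi$.

\medskip

{\bf Proof of the claim.} Otherwise there are $\theta$ disjoint intervals of $\chi$, each of which meets $w(x)$ for a positive set of $x$. Every $x$ belongs to finitely many of these positive sets. This contradicts Fact \ref{Ulam} and proves the claim.

\medskip

Let $h_\xi(x)$ be the least element of $w(x)$ above $t_\xi$ if there is one, and $0$ otherwise. There is one whenever $h_0(x) > t_\xi$, so $h_\xi$ is divergent by the claim. Clause (a) is immediate.

Finally put $t^\ast = \sup_{\xi<\theta} t_\xi$, which is less than $\chi$ because $\theta < \chi$. The sets $Z_\xi = \{x \in Y_\xi : h_{\xi+1}(x) > t^\ast\}$ are positive. If $\eta < \xi$ and $x \in Z_\eta \cap Z_\xi$, then
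\[ h_{\xi+1}(x) < h_\xi(x) \leq h_{\eta+1}(x). \]
Thus every $x$ lies in only finitely many $Z_\xi$, which contradicts Fact \ref{Ulam}.
\hfill$\square$

\begin{Obs}\label{prop} Let $\psi : X \to \chi$ be a least function. Then the following hold :
\begin{enumerate}[\rm (i)]
\item Let $z_x \subseteq \chi$ for $x \in X$. Suppose that for cofinally many $\alpha < \chi$, $\alpha \in z_x$ for almost all $x$. Then $\psi(x) \in z_x'$ for almost all $x$. In particular, for any club $C \subseteq \chi$, $\psi(x)$ is a limit point of $C$ for almost all $x$.
\item Suppose that for almost all $x$, $B_x$ is a cofinal subset of $\psi(x)$. Then there is a club $D \subseteq \chi$ such that for each $\alpha \in D \cap E^\chi_\omega$, $\alpha \in B_x'$ for almost all $x$.
\end{enumerate}
\end{Obs}

{\bf Proof.} (i) : Let $W$ be the set of all $x$ with $\sup(z_x \cap \psi(x)) < \psi(x)$. Let $g(x)$ be this supremum for $x \in W$, and $0$ elsewhere. Then $g$ is bounded, say by $\alpha_0$. Pick $\alpha > \alpha_0$ that lies in $z_x$ for almost all $x$. Almost all $x$ satisfy both $\alpha \in z_x \cap \psi(x)$ and $g(x) \leq \alpha_0$, and no such $x$ is in $W$.

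(ii) : For $\xi < \chi$, the least element of $B_x$ above $\xi$ exists and is below $\psi(x)$ for almost all $x$. So it is almost everywhere bounded by some $r(\xi) < \chi$. Let $D$ be the club of ordinals closed under $r$. Given $\alpha \in D \cap E^\chi_\omega$, apply this to each term of an $\omega$-sequence cofinal in $\alpha$, and use the completeness of $J$.
\hfill$\square$

\subsection{Approachability}

To obtain $\theta$ pieces we work at $\theta^+$. There a least function exists, and small cofinalities are approachable.

\begin{fact}\label{app} {\rm (Shelah \cite{She351}, see \cite{Eis})} Let $\theta$ be a regular uncountable cardinal. Then there are a sequence $\langle u_\xi : \xi < \theta^+\rangle$ of subsets of $\theta^+$, and a club $C \subseteq \theta^+$ with the following property. Every $\gamma \in C$ with $\cf(\gamma) < \theta$ has a cofinal subset $B^\gamma$ of order type $\cf(\gamma)$ such that $B^\gamma \cap \eta \in \{u_\xi : \xi < \gamma\}$ for all $\eta < \gamma$.
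\end{fact}

\begin{Pro}\label{below} Let $\theta$ be regular with $2^\nu < \theta < \lambda^\nu$. Then $\Split(\kappa,\lambda,\theta)$ holds.
\end{Pro}

{\bf Proof.} Suppose that $J$ is weakly $\theta$-saturated. Put $\chi = \theta^+$, and take $u_\xi$, $C$ and $B^\gamma$ from Fact \ref{app}. Inductively choose distinct $y_\alpha \in X$ for $\alpha < \chi$ so that
\[ y_\alpha \not\subseteq \bigcup\{y_\eta : \eta \in u_\xi' \cap \alpha\} \quad \text{whenever } \xi < \alpha \text{ and } |u_\xi| \leq 2^\nu. \tag{$\ast$} \]
Each union in $(\ast)$ has size at most $2^\nu$, and so includes at most $2^\nu$ members of $X$. Hence at most $\theta < |X|$ sets are forbidden at any stage, and the choice is possible.

Put $z_x = \{\alpha < \chi : y_\alpha \subseteq x\}$. Then $|z_x| \leq 2^\nu$, and each $\alpha$ lies in $z_x$ for almost all $x$. Thus $x \mapsto \sup z_x$ is a divergent function into $\chi$, and Proposition \ref{least} gives a least function $\psi$.

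By Observation \ref{prop} (i), for almost all $x$ we have $\psi(x) \in C$ and $\cf(\psi(x)) \leq 2^\nu < \theta$. For these $x$, set
\[ B_x = B^{\psi(x)} \quad \text{and} \quad e_x = z_x \cap B_x' \cap \psi(x). \]
For the other $x$, set $e_x = \emptyset$. By Observation \ref{prop} (ii), there is a cofinal $T \subseteq \chi$ such that each $\alpha \in T$ lies in $e_x$ for almost all $x$. By Observation \ref{prop} (i), $e_x$ is cofinal in $\psi(x)$ for almost all $x$.

\medskip

{\bf Claim.} $W = \{x : \cf(\psi(x)) \leq \nu\}$ is in $J$.

\medskip

{\bf Proof of the claim.} For $x \in W$ we have $|e_x| \leq \nu$. If $W$ were positive, then $\theta$ of the sets $\{x \in W : \alpha \in e_x\}$, where $\alpha \in T$, would contradict Fact \ref{Ulam}. This proves the claim.

\medskip

So we may fix $x$ such that $\cf(\psi(x)) \geq \kappa$ and $e_x$ is cofinal in $\psi(x)$. The set $\bigcup_{\eta \in e_x} y_\eta$ is included in $x$, so it has size at most $\nu$. It is therefore equal to $\bigcup_{\eta \in e_x \cap \eta_0} y_\eta$ for some $\eta_0 < \psi(x)$. Pick $\xi < \psi(x)$ with $u_\xi = B_x \cap \eta_0$. Then $|u_\xi| \leq 2^\nu$ and $e_x \cap \eta_0 \subseteq u_\xi'$. Any $\alpha \in e_x$ above $\xi$ and $\eta_0$ now violates $(\ast)$.
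\hfill$\square$

\subsection{Summary}

{\bf Proof of Theorem \ref{A}.} If $\lambda^\nu = \lambda$, use Observation \ref{glue} (ii). Suppose that $\lambda < \lambda^\nu$. Since $2^\nu < \lambda^\nu$, we have $2^\nu < \lambda$, and so $(2^\nu)^+ < \lambda^\nu$. Hence Proposition \ref{below} yields $\Split(\kappa,\lambda,\theta)$ for every regular $\theta < \lambda^\nu$. Observation \ref{glue} (i) then yields it for every singular $\theta \leq \lambda^\nu$.
\hfill$\square$

\section{The last cardinal : noncritical cofinalities}

\subsection{Good points}

\begin{Def} Let $A$ be an infinite set of regular cardinals with $|A| < \min A$, and $I$ be an ideal on $A$. A \emph{scale} of regular length $\theta$ is an increasing, cofinal sequence $\langle f_\alpha : \alpha < \theta\rangle$ in $(\prod A, <_I)$. If there is one, we write $\tcf(\prod A/I) = \theta$.

An ordinal $\beta \in E^\theta_\tau$ is \emph{good} if there is a pointwise increasing sequence $\langle h_\xi : \xi < \tau\rangle$ in $\prod A$ such that each $h_\xi$ is $<_I$-below some $f_\alpha$ with $\alpha < \beta$, and each $f_\alpha$ with $\alpha < \beta$ is $<_I$-below some $h_\xi$.
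\end{Def}

\begin{fact}\label{pcf} {\rm (Shelah \cite{SheCA}, \cite{She420}, see also \cite{AM}, \cite{Eis})}
\begin{enumerate}[\rm (i)]
\item For a scale as above, and a regular $\tau$ with $|A| < \tau < \min A$ and $\tau^+ < \theta$, the good points form a stationary subset of $E^\theta_\tau$.
\item If $\lambda$ is singular, then $\lambda^+ = \tcf(\prod A/I)$ for some cofinal $A \subseteq \lambda$ of order type $\cf(\lambda)$, where $I$ is the ideal of bounded subsets of $A$.
\item If $\kappa^{+\omega} \leq \lambda < \kappa^{+\nu}$ and $A$ is the set of regular cardinals in $(\kappa,\lambda]$, then $u(\kappa,\lambda) = \max \mathrm{pcf}(A)$. In particular, $u(\kappa,\lambda) = \tcf(\prod A/I)$ for some ideal $I$ on $A$.
\item $P_\kappa(\lambda)$ has a stationary subset of size $u(\kappa,\lambda)$.
\end{enumerate}
\end{fact}

The construction of pseudo-Kurepa families in \cite{Heaven} needs almost all points of cofinality $\kappa$ to be good. For splitting, stationarily many good points of a smaller cofinality will do.

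\begin{Pro}\label{noncrit} Suppose that $\theta = \tcf(\prod A/I)$, where $A$ is an infinite set of regular cardinals in $(\kappa,\lambda]$ with $|A| < \nu$. Suppose further that $A$ is not the union of a $\subseteq$-increasing sequence of length $\cf(\nu)$ of members of $I$. Then $\Split(\kappa,\lambda,\theta)$ holds.
\end{Pro}

{\bf Proof.} Note that $\theta \geq \min A > \kappa$. Fix a scale $\langle f_\alpha : \alpha < \theta\rangle$, and suppose that $J$ is weakly $\theta$-saturated. Let $\langle \varepsilon_i : i < \cf(\nu)\rangle$ be increasing and cofinal in $\nu$. Write each $x \in X$ as an increasing union $\bigcup_{i < \cf(\nu)} x_i$ with $|x_i| \leq |\varepsilon_i|$, and put
\[ X_{\alpha,i} = \{x : \{a \in A : f_\alpha(a) \in x_i\} \notin I\}. \]
By the assumption on $I$, any $x$ that includes the range of $f_\alpha$ lies in some $X_{\alpha,i}$. So for each $\alpha$, some $X_{\alpha,i}$ is positive. Fix $i$ such that $T = \{\alpha : X_{\alpha,i} \in J^+\}$ is cofinal in $\theta$. Then fix a regular $\tau \leq \nu$ greater than $|A|$ and $|\varepsilon_i|$.

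\medskip

{\bf Claim.} There are a good $\beta \in E^\theta_\tau$ and $x \in X$ such that $x \in X_{\alpha,i}$ for cofinally many $\alpha < \beta$.

\medskip

{\bf Proof of the claim.} Put $B(\xi,\eta) = \bigcup\{X_{\alpha,i} : \xi \leq \alpha < \eta\}$. By Observation \ref{stab}, for each $\xi < \theta$ there is $r(\xi) < \theta$ such that $X_{\alpha,i} \setminus B(\xi,r(\xi)) \in J$ for all $\alpha \geq \xi$. By Fact \ref{pcf} (i), there is a good $\beta \in E^\theta_\tau$ closed under $r$. Take a cofinal $L \subseteq \beta$ of size $\tau$, and $\alpha^\ast \in T \setminus \beta$. Since $\tau < \kappa$, almost all members of the positive set $X_{\alpha^\ast,i}$ lie in $\bigcap_{\xi \in L} B(\xi,r(\xi))$. Any one of them proves the claim.

\medskip

Let $\langle h_\xi : \xi < \tau\rangle$ witness that $\beta$ is good, and put $h(a) = \sup_{\xi<\tau} h_\xi(a)$. As $|x_i|$ and $|A|$ are less than $\tau$, there is $\xi < \tau$ such that
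\[ x_i \cap h(a) \subseteq h_\xi(a) \quad \text{for all } a \in A. \]
By the claim, we may pick $\alpha < \beta$ with $x \in X_{\alpha,i}$ and $h_\xi <_I f_\alpha$. We also have $f_\alpha <_I h$. Hence for some $a \in A$, $f_\alpha(a) \in x_i$ and $h_\xi(a) < f_\alpha(a) < h(a)$. This contradicts the choice of $\xi$.
\hfill$\square$

\subsection{Summary}

{\bf Proof of Theorem \ref{B}.} (i) : The assumption implies that $\lambda$ is singular and $\cf(\lambda) < \nu$. Take $A$ and $I$ from Fact \ref{pcf} (ii), and discard the members of $A$ that are at most $\kappa$. Since $\cf(\lambda) \neq \cf(\nu)$, an increasing union of length $\cf(\nu)$ of bounded subsets of $A$ is bounded. So Proposition \ref{noncrit} applies.

(ii) : If $\lambda < \kappa^{+\omega}$, then $u(\kappa,\lambda) = \lambda$, and we use Observation \ref{glue} (ii). Otherwise take $A$ and $I$ from Fact \ref{pcf} (iii). Since $|A| < \cf(\nu)$, any increasing sequence of length $\cf(\nu)$ of subsets of $A$ is eventually constant. So Proposition \ref{noncrit} applies again. The last assertion follows from Fact \ref{pcf} (iv) and the equality $\lambda^{<\kappa} = \max(2^{<\kappa}, u(\kappa,\lambda))$.
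\hfill$\square$

\section{The last cardinal : the critical cofinality}

\subsection{Scales in ${}^X\kappa$}

\begin{Def} A sequence $\langle y_\alpha : \alpha < \theta\rangle$ in $X$ is \emph{thin} if for every $x \in X$, the set $\{\alpha : y_\alpha \subseteq x\}$ has size at most $\kappa$.

For $f, g \in {}^X\kappa$, $f <_J g$ means that $f(x) < g(x)$ for almost all $x$. For regular $\theta$, $\tcf({}^X\kappa/J) = \theta$ means that $({}^X\kappa, <_J)$ has an increasing, cofinal sequence of length $\theta$.
\end{Def}

Thinness differs from the pseudo-Kurepa property by allowing $\kappa$ members below $x$. If $2^\nu = \kappa$, then every one-to-one sequence is thin.

\begin{Pro}\label{scale} Let $\theta \geq \kappa$ be regular.
\begin{enumerate}[\rm (i)]
\item If $\tcf({}^X\kappa/J) = \theta$, then $J$ is weakly $\theta$-saturated.
\item If there is a thin sequence of length $\theta$, then the converse holds.
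\end{enumerate}
\end{Pro}

{\bf Proof.} (i) : Let $\langle g_\alpha : \alpha < \theta\rangle$ be increasing and cofinal. Given disjoint sets $A_\alpha$ for $\alpha < \theta$, let $g$ agree with $g_\alpha$ on $A_\alpha$ for each $\alpha$. There is $\alpha$ with $g <_J g_\alpha$, and then $A_\alpha \in J$.

(ii) : Let $\langle y_\alpha : \alpha < \theta\rangle$ be thin, and $J$ be weakly $\theta$-saturated. Pick one-to-one functions $e_x : \{\alpha : y_\alpha \subseteq x\} \to \kappa$. Put $k_\alpha(x) = e_x(\alpha)$ if $y_\alpha \subseteq x$, and $k_\alpha(x) = 0$ otherwise.

Given $g \in {}^X\kappa$, consider the sets
\[ A_\alpha = \{x : y_\alpha \subseteq x \text{ and } e_x(\alpha) \leq g(x)\}. \]
Each $x$ lies in at most $\nu$ of them, so by Fact \ref{Ulam} fewer than $\theta$ are positive. By fineness, $g <_J k_\alpha$ for all large enough $\alpha$.

Thus $\{k_\alpha : \alpha < \theta\}$ is cofinal, and any family of fewer than $\theta$ functions has a strict upper bound. An increasing, cofinal sequence of length $\theta$ is now obtained by induction.
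\hfill$\square$

\medskip

{\bf Proof of Theorem \ref{C}.} (ii) $\to$ (i) is Proposition \ref{scale} (i). Assume (i). Then $\lambda^\nu > \lambda \geq 2^\nu$ by Observation \ref{glue} (ii), so $\lambda^\nu$ is regular by Theorem \ref{A}. Apply Proposition \ref{scale} (ii) to a one-to-one enumeration of $X$.
\hfill$\square$

\subsection{Club guessing comes down to earth}

\begin{fact}\label{CG} {\rm (Shelah \cite{SheCA}, see \cite{AM})} Let $\theta > \kappa^+$ be regular. Then there is a sequence $\langle c_\alpha : \alpha \in E^\theta_\kappa\rangle$ such that $c_\alpha$ is a club subset of $\alpha$ of order type $\kappa$, and every club subset of $\theta$ includes some $c_\alpha$.
\end{fact}

\begin{Pro}\label{guess} Let $\theta > \kappa^+$ be regular. Suppose that there is a thin sequence of length $\theta$, and that $\Split(\kappa,\lambda,\theta)$ fails. Then there is ${\mathcal D} \subseteq [\kappa]^\nu$ with $|{\mathcal D}| \leq \kappa$ such that every club subset of $\kappa$ includes a member of ${\mathcal D}$.
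\end{Pro}

{\bf Proof.} Let $\langle y_\alpha : \alpha < \theta\rangle$ be thin, and $J$ be weakly $\theta$-saturated. By Proposition \ref{scale}, there is an increasing, cofinal sequence $\langle k_\alpha : \alpha < \theta\rangle$ in $({}^X\kappa,<_J)$.

Define $g_\beta \in {}^X\kappa$ for $\beta < \theta$ by induction. If $\beta$ is a limit ordinal of cofinality at most $\nu$, fix a cofinal $L_\beta \subseteq \beta$ of size at most $\nu$, and let $g_\beta(x) = \sup_{\alpha \in L_\beta} g_\alpha(x)$. Otherwise let $g_\beta$ be a strict upper bound modulo $J$ for $k_\beta$ and all the earlier $g_\alpha$. The sequence $\langle g_\beta : \beta < \theta\rangle$ is again increasing and cofinal.

\medskip

{\bf Claim.} Let $E_x$ be a club subset of $\kappa$ for each $x \in X$. Then there is a club $D \subseteq \theta$ of limit ordinals such that for each $\beta \in D$ of cofinality at most $\nu$, $g_\beta(x) \in E_x$ for almost all $x$.

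\medskip

{\bf Proof of the claim.} For $\alpha < \theta$, let $n_\alpha(x)$ be the least element of $E_x$ above $g_\alpha(x)$, and pick $r(\alpha) < \theta$ with $n_\alpha <_J g_{r(\alpha)}$. Let $D$ be the set of infinite limit ordinals closed under $r$, and let $\beta \in D$ have cofinality at most $\nu$. By $\kappa$-completeness, almost all $x$ satisfy
\[ g_\alpha(x) < n_\alpha(x) < g_\beta(x) \quad \text{for every } \alpha \in L_\beta. \]
For such $x$, $g_\beta(x)$ is a limit point of $E_x$. This proves the claim.

\medskip

Take $\langle c_\alpha : \alpha \in E^\theta_\kappa\rangle$ from Fact \ref{CG}, and let $b_\alpha$ consist of the first $\nu$ limit points of $c_\alpha$. These belong to $c_\alpha$ and have cofinality at most $\nu$. Put $d_\alpha(x) = \{g_\beta(x) : \beta \in b_\alpha\}$ and
\[ {\mathcal D}_x = \{d_\alpha(x) : \alpha \in E^\theta_\kappa,\ y_\alpha \subseteq x \text{ and } |d_\alpha(x)| = \nu\}. \]
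By thinness, $|{\mathcal D}_x| \leq \kappa$.

Suppose that no ${\mathcal D}_x$ is as desired. For each $x$, choose a club $E_x \subseteq \kappa$ that includes no member of ${\mathcal D}_x$. Let $D$ be given by the claim, and pick $\alpha$ with $c_\alpha \subseteq D$. Since $|b_\alpha| = \nu$, almost all $x$ satisfy the following :
\begin{itemize}
\item $y_\alpha \subseteq x$ ;
\item $\beta \mapsto g_\beta(x)$ is strictly increasing on $b_\alpha$ ;
\item $d_\alpha(x) \subseteq E_x$.
\end{itemize}
For such an $x$, $d_\alpha(x)$ is a member of ${\mathcal D}_x$ included in $E_x$, a contradiction.
\hfill$\square$

\subsection{Martin's Maximum}

\begin{fact}\label{MM} Martin's Maximum implies the following :
\begin{enumerate}[\rm (i)]
\item {\rm (\cite{FMS})} $\rho^{\aleph_1} = \rho$ for every regular $\rho \geq \omega_2$.
\item {\rm (\cite{FMS})} For any family of at most $\aleph_1$ stationary subsets of $E^{\omega_2}_\omega$, there is $\varepsilon \in E^{\omega_2}_{\omega_1}$ in which they are all stationary.
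\item {\rm (\cite{Bau})} For any family of at most $\aleph_1$ infinite subsets of $\omega_1$, there is a club subset of $\omega_1$ that includes none of them.
\end{enumerate}
\end{fact}

\begin{Lem}\label{SVlem} Assume the conclusion of Fact \ref{MM} (ii), and let $\lambda$ be singular with $\cf(\lambda) \leq \omega_1$. Then there are $y_\alpha \subseteq \lambda$ for $\alpha < \lambda^+$, each of size at most $\cf(\lambda)$, such that any set of size at most $\aleph_1$ includes $y_\alpha$ for at most $\aleph_1$ many $\alpha$.
\end{Lem}

{\bf Proof.} Let $\langle \lambda_i : i < \cf(\lambda)\rangle$ be an increasing sequence of regular cardinals above $\omega_1$ with supremum $\lambda$. For $\beta \in E^{\lambda^+}_{\omega_1}$, fix a club $C_\beta \subseteq \beta$ of order type $\omega_1$. The product $\prod_i \lambda_i$ is $\lambda^+$-directed modulo bounded sets. So it contains a sequence $\langle f_\alpha : \alpha < \lambda^+\rangle$, increasing modulo bounded sets, such that
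\[ f_\alpha(i) < f_\beta(i) \quad \text{whenever } \beta \in E^{\lambda^+}_{\omega_1},\ \alpha \in C_\beta \text{ and } i < \cf(\lambda). \]
Let $y_\alpha$ be the range of $f_\alpha$.

Suppose that $x \subseteq \lambda$ has size at most $\aleph_1$, and includes $y_\alpha$ for all $\alpha$ in a set $z$ of order type $\omega_2$. Let $c : \omega_2 \to \sup z$ be increasing, continuous and cofinal. For $i < \cf(\lambda)$ and $\xi \in x$, put
\[ T_{i,\xi} = \{\zeta \in E^{\omega_2}_\omega : f_{c(\zeta)}(i) \geq \xi\}. \]
Let $C \subseteq \omega_2$ be a club disjoint from all the nonstationary $T_{i,\xi}$. Let $\varepsilon \in E^{\omega_2}_{\omega_1}$ be a point in which all the stationary $T_{i,\xi}$ are stationary, and put $\beta = c(\varepsilon)$. If $T_{i,\xi}$ is stationary, then $c(\zeta) \in C_\beta$ for some $\zeta \in T_{i,\xi}$, and therefore $\xi < f_\beta(i)$.

Now pick $\alpha \in z$ above $\beta$, and $\zeta \in C \cap E^{\omega_2}_\omega$ with $c(\zeta) > \alpha$. There is $i$ such that $f_\beta(i) < f_\alpha(i) < f_{c(\zeta)}(i)$. Put $\xi = f_\alpha(i)$, which lies in $x$. Then $\zeta \in C \cap T_{i,\xi}$, so $T_{i,\xi}$ is stationary. Hence $\xi < f_\beta(i)$, a contradiction.
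\hfill$\square$

\medskip

{\bf Proof of Theorem \ref{D}.} By Fact \ref{MM} (i), $\lambda^{<\kappa}$ is $\lambda$ if $\cf(\lambda) \geq \kappa$, and $\lambda^+$ otherwise. The first case is covered by Observation \ref{glue} (ii). So assume that $\cf(\lambda) < \kappa$, and take $\langle y_\alpha : \alpha < \lambda^+\rangle$ from Lemma \ref{SVlem}.

Case $\kappa = \omega_2$ : Apply Fact \ref{Ulam} to the sets $\{x : y_\alpha \subseteq x\}$.

Case $\kappa = \omega_1$ : The sequence is thin. If $\Split(\omega_1,\lambda,\lambda^+)$ failed, Proposition \ref{guess} would contradict Fact \ref{MM} (iii).
\hfill$\square$

\section{At the gate}

We have not decided whether Menas's conjecture holds for every successor $\kappa$ and every $\lambda$ with $2^{<\kappa} < \lambda^{<\kappa}$. By Theorem \ref{A} and Observation \ref{glue}, in a counterexample $\lambda^{<\kappa}$ is a regular cardinal greater than $\lambda$, and the stationary set splits into any smaller number of pieces.

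For arbitrary ideals, the simplest remaining instance can be restated by Theorem \ref{C} as follows. Is it consistent with GCH that some countably complete, fine ideal $J$ on $X = P_{\omega_1}(\aleph_\omega)$ satisfies
\[ \tcf({}^X\omega_1/J) = \aleph_{\omega+1}\ ? \]
By Fact \ref{Ulam}, there would then be no pseudo-Kurepa family of size $\aleph_{\omega+1}$ in $X$. An $\aleph_{\omega+1}$-saturated normal ideal on $X$ would be an example, and Eskew \cite{Esk} has raised the question whether saturated ideals can exist for successor $\kappa$ and singular $\lambda$. By Theorem \ref{D}, under Martin's Maximum there is no such ideal for $\kappa = \omega_1$ and $\lambda$ of countable cofinality.

\end{document}
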